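\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Psix}{\textrm{P}_{\textrm{VI}}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\ki}{\kappa_\infty}

\title[Short proofs for the $q\Psix$ Riemann-Hilbert problem]
{On the Riemann-Hilbert problem and monodromy manifold of
$q$-Painlev\'e VI: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joshi and Roffelsen proved that the Riemann-Hilbert problem of the
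$q$-difference sixth Painlev\'e equation is solvable whenever the monodromy is
irreducible. They also computed the monodromy manifold, located its
singularities, and identified it with an affine Segre surface in the absence of
reducible monodromy. We give short proofs of these four theorems under the
original hypotheses. Solvability follows from the Casorati determinant of a
solution of the homogeneous problem, with no Schlesinger transformations.
Smoothness follows from the fact that an elliptic function cannot have just one
simple pole, with no Hessian or Jacobian to evaluate.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Riemann-Hilbert problem (RHP) parametrises the solutions of a Painlev\'e
equation once one knows which monodromy data make it solvable and what space
these data form. Joshi and Roffelsen \cite{JR} settled both questions for the
$q$-difference sixth Painlev\'e equation. The purpose of this paper is to prove
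their theorems more simply.

Let $0<|q|<1$ and $\kappa=(\kappa_0,\kappa_t,\kappa_1,\ki)\in(\CC^*)^4$. With a
bar denoting the shift $t\mapsto qt$, the equation reads
\begin{equation}\label{eq:qpvi}
q\Psix:\quad
f\overline f=\frac{(\overline g-\kappa_0t)(\overline g-\kappa_0^{-1}t)}
{(\overline g-\ki)(\overline g-q^{-1}\ki^{-1})},\qquad
g\overline g=\frac{(f-\kappa_tt)(f-\kappa_t^{-1}t)}
{q(f-\kappa_1)(f-\kappa_1^{-1})}.
\end{equation}
Time runs through the points $t_m=q^mt_0$, $m\in\ZZ$, for a fixed
$t_0\in\CC^*$. Jimbo and Sakai \cite{JS} obtained \eqref{eq:qpvi}, together with
the auxiliary equation
\begin{equation}\label{eq:aux}
\frac{\overline w}{w}=\ki\,\frac{q\ki\overline g-1}{\overline g-\ki},
\end{equation}
by deforming a linear $q$-difference system while preserving its connection
matrix.

The inverse problem for such systems goes back to Birkhoff \cite{Birkhoff},
whose solution may shift the exponents by integers. Vyugin and Levin \cite{VL}
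keep the exponents but allow the zeros of the determinant to shift. For
$q\Psix$ both must be controlled, and this was done in \cite{JR}. We know of no
other proof of that result. It is, for example, quoted as an input in the recent
construction of a tau function by Desiraju and Roffelsen \cite{DR}.

The space of monodromy data was introduced by Ohyama, Ramis and Sauloy
\cite{ORS}, and its explicit equations and singularities were found in
\cite{JR}. Building on those calculations, Ramis and Sauloy \cite{RS} realised
it as a smooth geometric quotient. Roffelsen \cite{Rof} showed that its
projective completion is smooth; a Jacobian computation to this effect is also
given in \cite{JMR}.

\subsection{Main results}
We reprove the four main theorems of \cite{JR}. They are numbered 2.12, 2.15,
2.17 and 2.20 there, and appear below as Theorems \ref{thm:solv},
\ref{thm:moduli}, \ref{thm:smooth} and \ref{thm:affine}. As in \cite{JR}, the
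standing hypotheses are the \emph{non-resonance} conditions
\begin{equation}\label{eq:nonres}
\kappa_0^2,\ \kappa_t^2,\ \kappa_1^2,\ \ki^2\notin q^\ZZ,\qquad
\kappa_t^{\pm1}\kappa_1^{\pm1}\notin t_0q^\ZZ.
\end{equation}
The \emph{non-splitting} conditions
\begin{equation}\label{eq:nonsplit}
\kappa_0^{\pm1}\kappa_t^{\pm1}\kappa_1^{\pm1}\ki^{\pm1}\notin q^\ZZ,\qquad
\kappa_0^{\pm1}\ki^{\pm1}\notin t_0q^\ZZ
\end{equation}
are assumed only where stated. All signs are independent.

The proof of solvability in \cite{JR} adds a second integer parameter to the
RHP, constructs Schlesinger transformations in that parameter from
$3\times3$ and $5\times5$ linear systems, and ends with a case analysis of the
Lax pair. We work with the original RHP only. If it is unsolvable, then the
homogeneous problem has a nonzero solution, whose Casorati determinant is given
by Liouville's theorem. The determinants so obtained at two consecutive times
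are incompatible.

For the monodromy manifold there are three simplifications. Multiplication by
one theta quotient replaces the classification of degenerate connection
matrices. A pole count replaces the evaluation of a $4\times4$ Hessian of theta
functions and the separate study of points at infinity. One affine chart
replaces a decomposition into twenty-one strata.

Several ideas are borrowed. The coordinates $\rho$, the determinantal origin of
their equation, and the device of dividing by a connection matrix come from
\cite{JR4,JR}; Lemmas \ref{lem:det} and \ref{lem:divide} are compact versions of
those arguments. That irreducibility restricts the partial indices of an RHP is
Bolibrukh's principle for differential equations \cite{AB}. Determining Casorati
determinants from their zeros and growth is the basic step of Yamada's Pad\'e
method \cite{Yamada}, applied to $q\Psix$ in \cite{Ikawa}. Lemma
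\ref{lem:iota} is a known kind of statement, see \cite{ArB,Rains} and
\cite[\S3.2]{JR}, and we include a proof.

No result of \cite{JR} is used. Apart from elementary facts on theta functions,
we quote four classical results, each stated where it is needed: Sakai's
resolution of \eqref{eq:qpvi}, the direct monodromy problem, the Jimbo-Sakai
theorem for generic solutions, and the index formula for Toeplitz operators.

\subsection{Notation}
Put $\sigma_3=\operatorname{diag}(1,-1)$. We write $|M|$ for the determinant of
a matrix, $|v,v'|$ for the determinant with rows $v,v'$, and $a\sim b$ when
$a/b\in q^\ZZ$. An equation such as $h=0$ between functions means that $h$
vanishes identically. Let
\[
(z;q)_\infty=\prod_{k\ge0}(1-q^kz),\qquad
\theta_q(z)=(z;q)_\infty(q/z;q)_\infty,
\]
and let $\theta_q(z_1,\dots,z_n)$ be the product of the $\theta_q(z_i)$. The
zeros of $\theta_q$ are simple and form the set $q^\ZZ$, and
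$\theta_q(qz)=\theta_q(1/z)=-z^{-1}\theta_q(z)$.

Let $V_n(\alpha)$ be the space of analytic functions on $\CC^*$ with
$h(qz)=\alpha z^{-n}h(z)$. The following facts are standard.
\begin{enumerate}[label=(T\arabic*)]
\item $V_0(1)=\CC$, and $V_0(\alpha)=0$ if $\alpha\notin q^\ZZ$.
\item If $n\ge1$, then $\dim V_n(\alpha)=n$. A nonzero element has exactly $n$
zeros modulo $q^\ZZ$, and their product is $\sim(-1)^n\alpha$.
\item A meromorphic function on $\CC^*$ with $h(qz)=h(z)$ and at most one simple
pole modulo $q^\ZZ$ is constant.
\end{enumerate}

\subsection{Outline of the paper}
Section \ref{sec:results} contains the definitions and statements. Section
\ref{sec:linear} relates the linear problem to the initial value space.
Solvability is proved in Section \ref{sec:solv}. Section \ref{sec:manifold}
treats the monodromy manifold and is independent of the two sections before it.
Section \ref{sec:conc} has some closing comments.

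\section{Detailed Statement of Results}\label{sec:results}

We set up the linear system in Section \ref{sub:system} and the RHP in Section
\ref{sub:rhp}. The theorems are stated in Sections \ref{sub:solv} and
\ref{sub:manifold}.

\subsection{The Jimbo-Sakai linear system}\label{sub:system}
The \emph{initial value space} $\mathcal I(t)$ is obtained by blowing up
$\PP^1\times\PP^1$ at the eight points
\[
(f,g)=(0,q^{-1}\kappa_0^{\pm1}t),\quad(\kappa_t^{\pm1}t,0),\quad
(\kappa_1^{\pm1},\infty),\quad(\infty,\ki),\quad(\infty,q^{-1}\ki^{-1}),
\]
and removing the strict transforms of the lines $f=0,\infty$ and $g=0,\infty$.
By Sakai \cite{Sakai}, equation \eqref{eq:qpvi} defines an isomorphism
$\mathcal I(t)\to\mathcal I(qt)$. A \emph{solution} of $q\Psix$ is an orbit of
these isomorphisms. Equation \eqref{eq:aux} is continued through its singular
times by continuity: we admit all termwise limits in $(\PP^1)^3$ of sequences
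$(f,g,w)$ that satisfy \eqref{eq:qpvi} and \eqref{eq:aux} without meeting a
singularity.

Put $P(z)=(z-\kappa_tt)(z-\kappa_t^{-1}t)$ and
$Q(z)=(z-\kappa_1)(z-\kappa_1^{-1})$. The linear system is $Y(qz)=A(z)Y(z)$,
where
\begin{equation}\label{eq:A}
A=A_0+zA_1+z^2\ki^{\sigma_3},\qquad |A|=PQ,\qquad
\operatorname{tr}A_0=(\kappa_0+\kappa_0^{-1})t.
\end{equation}
Thus $A_0$ has eigenvalues $\kappa_0^{\pm1}t$. Let $\mathcal A(t)$ be the set of
such matrices with $A_{12}\ne0$. The Jimbo-Sakai coordinates are given by
\begin{equation}\label{eq:fgw}
A_{12}(z)=\ki^{-1}w(z-f),\qquad A_{22}(f)=q\,Q(f)\,g,
\end{equation}
with $f=\infty$ and $w=0$ if $A_{12}$ is constant. The next lemma is proved in
Section \ref{sub:iota}.

\begin{lemma}\label{lem:iota}
The coordinates $(f,g)$ extend to a holomorphic mapping
$\iota:\mathcal A(t)\to\mathcal I(t)$. It identifies $\mathcal A(t)$, modulo
conjugation by diagonal matrices, with the complement of the exceptional line
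over $(\infty,\ki)$.
\end{lemma}

By \eqref{eq:nonres}, the four points
\[
(x_1,x_2,x_3,x_4)=(\kappa_tt_0,\ \kappa_t^{-1}t_0,\ \kappa_1,\ \kappa_1^{-1})
\]
are distinct modulo $q^\ZZ$. Their product is $t_0^2$.

\begin{definition}
The set $\mathfrak C$ of \emph{connection matrices} consists of the analytic
$2\times2$ matrix functions on $\CC^*$ such that, for some $c\in\CC^*$,
\begin{equation}\label{eq:C}
C(qz)=t_0z^{-2}\kappa_0^{\sigma_3}C(z)\ki^{-\sigma_3},\qquad
|C(z)|=c\,\theta_q(z/x_1,\dots,z/x_4).
\end{equation}
We call $C$ \emph{irreducible} if its four entries are nonzero functions. The
\emph{monodromy manifold} $\mathcal M$ is the quotient of $\mathfrak C$ by
$C\mapsto D_1CD_2$, with $D_1,D_2$ constant, diagonal and invertible.
\end{definition}

\subsection{The Riemann-Hilbert problem}\label{sub:rhp}
For $m\in\ZZ$, with $x$ running over $\kappa_t^{\pm1}t_m$ and $\kappa_1^{\pm1}$,
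define
\[
\Delta_m(z)=\prod_x(qx/z;q)_\infty,\qquad \Gamma_m(z)=\prod_x(z/x;q)_\infty.
\]
These functions have no common zero, and $\Delta_m(\infty)=\Gamma_m(0)=1$. The
functional equation of $\theta_q$ gives
\begin{equation}\label{eq:split}
|z^mC(z)|=c_m\Delta_m(z)\Gamma_m(z),\qquad c_m\in\CC^*.
\end{equation}
Let $\gamma_m$ be a smooth Jordan curve in $\CC^*$ with the zeros of $\Delta_m$
inside and those of $\Gamma_m$ outside. Its choice will turn out to be
immaterial.

\begin{definition}[The RHP at time $t_m$]\label{def:rhp}
Given $C\in\mathfrak C$, find matrix functions $\Psi_0$ and $\Psi_\infty$,
analytic inside and outside $\gamma_m$ respectively and continuous up to it,
such that
\[
\Psi_\infty=\Psi_0\,z^mC\quad\text{on }\gamma_m,\qquad
\Psi_\infty=I+\OO(z^{-1})\quad(z\to\infty).
\]
We denote by $\mathfrak M$ the set of $m\in\ZZ$ for which a solution exists.
\end{definition}

For irreducible $C$ and $m\in\mathfrak M$, we show in Section \ref{sub:rows}
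that the solution is unique and that
\begin{equation}\label{eq:Am}
A^{(m)}(z):=z^2\Psi_\infty(qz)\ki^{\sigma_3}\Psi_\infty(z)^{-1}
=t_m\Psi_0(qz)\kappa_0^{\sigma_3}\Psi_0(z)^{-1}
\end{equation}
belongs to $\mathcal A(t_m)$. The formulas for $f,g,w$ in \cite[\S2.2]{JR} are
the coordinates \eqref{eq:fgw} of this matrix, written out by expanding
\eqref{eq:Am} at $0$ and $\infty$.

\subsection{Solvability of the RHP}\label{sub:solv}

\begin{theorem}\label{thm:solv}
Let $C\in\mathfrak C$ be irreducible.
\begin{enumerate}[label={\rm(\alph*)}]
\item Of any two consecutive integers, at least one lies in $\mathfrak M$.
\item A unique solution of $q\Psix$ passes through $\iota(A^{(m)})$ for all
$m\in\mathfrak M$, and for this solution
\[
m\notin\mathfrak M\iff(f(t_m),g(t_m))=(\infty,\ki).
\]
Equation \eqref{eq:aux} is satisfied when $w(t_m)$ is read from $A^{(m)}$ for
$m\in\mathfrak M$ and is set to $\infty$ otherwise.
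\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:bij}
Under \eqref{eq:nonsplit}, Theorem \ref{thm:solv} gives a bijection from
$\mathcal M$ to the set of solutions of $q\Psix$. Its inverse assigns to a
solution the monodromy of its linear system.
\end{corollary}

\subsection{Results on the monodromy manifold}\label{sub:manifold}
Let $C\in\mathfrak C$. As $|C|$ has a simple zero at $x_k$, the rows of $C(x_k)$
span a line $\rho_k=[\rho_k^x:\rho_k^y]\in\PP^1$, which we identify with
$\rho_k^x/\rho_k^y$. Replacing $C$ by $D_1CD_2$ multiplies the four $\rho_k$ by
a common factor. We therefore have a mapping
\[
\mathcal P:\mathcal M\to(\PP^1)^4/\CC^*,\qquad[C]\mapsto[\rho].
\]

For $i<j$, let $k<l$ be the other two indices and $\varepsilon_{ij}$ the sign of
the permutation $ijkl$. Put
\[
p_{ij}=\rho_i^x\rho_j^x\rho_k^y\rho_l^y,\qquad
y_{ij}=\frac{x_ix_j}{t_0\ki},\qquad [ij]=x_j\theta_q(x_i/x_j),
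\]
and for $\lambda\in\CC^*$ define $T(\rho;\lambda)=\sum_{i<j}T_{ij}(\lambda)p_{ij}$,
where
\begin{equation}\label{eq:T}
T_{ij}(\lambda)=\kappa_t\kappa_1\ki\,\varepsilon_{ij}\,[ij][kl]\;
y_{ij}^{-1}\theta_q(\lambda y_{ij},\lambda^{-1}y_{ij}).
\end{equation}
For instance,
$T_{12}(\lambda)=\ki^2\theta_q(\kappa_t^2,\kappa_1^2,\lambda t_0/\ki,\lambda^{-1}t_0/\ki)$.
The six numbers $T_{ij}:=T_{ij}(\kappa_0)$ are exactly the coefficients in
\cite[Definition 2.14]{JR}. To compare them, note that
$y^{-1}\theta_q(\lambda y,\lambda^{-1}y)$ is unchanged by $y\mapsto1/y$.

In $(\PP^1)^4$, set
\[
S=\{T(\rho;\kappa_0)=0\},\qquad X=S\cap\{T(\rho;1)=0\},\qquad S^*=S\setminus X,
\]
and write $\mathcal S,\mathcal X,\mathcal S^*$ for their quotients by $\CC^*$.

\begin{theorem}\label{thm:moduli}
The mapping $\mathcal P$ is a bijection from $\mathcal M$ onto
$\mathcal S^*=\mathcal S\setminus\mathcal X$. The set $\mathcal X$ is a curve,
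and it does not depend on $\kappa_0$.
\end{theorem}

We give $\mathcal M$ the quotient topology and the functions of $\mathcal S^*$.
Let $\mathcal M_{\rm sing}$ be the set of classes of diagonal and anti-diagonal
connection matrices.

\begin{theorem}\label{thm:smooth}
The set $\mathcal M_{\rm sing}$ is finite, and it is empty precisely when
\eqref{eq:nonsplit} holds. A point of $\mathcal M$ has a neighbourhood which is
a smooth complex surface if and only if it lies outside
$\mathcal M_{\rm sing}$.
\end{theorem}

The numbers $\ki y_{ij}$ are $t_0^{\pm1}$ and $\kappa_t^{\pm1}\kappa_1^{\pm1}$.
Hence
\begin{equation}\label{eq:equiv}
\eqref{eq:nonsplit}\iff y_{ij}\not\sim\kappa_0^{\pm1}\text{ for all }i<j
\iff T_{ij}\ne0\text{ for all }i<j.
\end{equation}
In this case put
\[
\eta_{ij}=\frac{T_{ij}\,p_{ij}}{\theta_q(\kappa_0,\kappa_0^{-1})\,T(\rho;1)},
\qquad
a_{ij}=\theta_q(\kappa_0,\kappa_0^{-1})\frac{T_{ij}(1)}{T_{ij}},
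\]
and let $\mathcal F\subset\CC^6$ be defined by
\begin{equation}\label{eq:F}
\sum_{i<j}\eta_{ij}=0,\qquad\sum_{i<j}a_{ij}\eta_{ij}=1,\qquad
\frac{\eta_{12}\eta_{34}}{T_{12}T_{34}}=\frac{\eta_{13}\eta_{24}}{T_{13}T_{24}}
=\frac{\eta_{14}\eta_{23}}{T_{14}T_{23}}.
\end{equation}

\begin{theorem}\label{thm:affine}
Under \eqref{eq:nonsplit}, the functions $\eta_{ij}$ define an isomorphism of
$\mathcal M$ onto the affine surface $\mathcal F$.
\end{theorem}

\section{The Linear Problem}\label{sec:linear}

We prove Lemma \ref{lem:iota} and then recall the classical direct theory. This
section is needed only for Theorem \ref{thm:solv}(b) and Corollary
\ref{cor:bij}.

\subsection{Linear systems and initial values}\label{sub:iota}
Suppose that the zero curves of two functions $\phi,\psi$ on a smooth surface
meet transversally. Recall that adjoining a variable $h$ with $\phi h=\psi$
amounts to blowing up their common zeros and removing the strict transform of
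$\phi=0$.

\begin{proof}[Proof of Lemma \ref{lem:iota}]
Write $A_{11}=\ki z^2+az+b$ and $A_{22}=\ki^{-1}z^2+cz+d$. Conditions
\eqref{eq:A} fix $b+d$ and $\ki^{-1}a+\ki c$, so that $R=A_{11}A_{22}-PQ$ has
degree at most two. The only other condition is $R=A_{12}A_{21}$, with factors
of degree at most one. Diagonal conjugation rescales these factors.

On the part where $f\ne\infty$, the quantities $\alpha=A_{11}(f)$,
$\beta=A_{22}(f)$ and $s=a+c$ satisfy
\begin{equation}\label{eq:model}
\alpha\beta=P(f)Q(f),\qquad
fs=\alpha+\beta-(\kappa_0+\kappa_0^{-1})t-(\ki+\ki^{-1})f^2.
\end{equation}
Conversely, given a solution of \eqref{eq:model}, $s$ determines $a,c$, and then
$\alpha,\beta$ determine $b,d$. The two equations say that $R(f)=0$ and that
$b+d$ has the required value. So this part of the quotient is the surface
\eqref{eq:model}.

Since $qg=\beta/Q(f)=P(f)/\alpha$, the first equation in \eqref{eq:model}
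describes $\CC\times\PP^1$ blown up at $(\kappa_t^{\pm1}t,0)$ and
$(\kappa_1^{\pm1},\infty)$, without the strict transforms of $g=0,\infty$. On
$f=0$, the right side of the second equation is
$(qg-\kappa_0t)(qg-\kappa_0^{-1}t)/(qg)$. Adjoining $s$ therefore blows up
$(0,q^{-1}\kappa_0^{\pm1}t)$ and removes the strict transform of $f=0$. The
result is $\mathcal I(t)\cap\{f\ne\infty\}$.

Near $f=\infty$, put $F=1/f$. The condition on $(F,c,d)$ is $F^2R(1/F)=0$, and
at $F=0$ its left side is $(\ki-\ki^{-1})d$ plus a polynomial in $c$. So $(F,c)$
are coordinates along $F=0$. As
\[
(qg-\ki^{-1})/F=c+\ki^{-1}(\kappa_1+\kappa_1^{-1})+\OO(F),
\]
the mapping $\iota$ is locally biholomorphic there, and it sends the line $F=0$
bijectively onto the exceptional line in $\mathcal I(t)$ over
$(\infty,q^{-1}\ki^{-1})$.
\end{proof}

\subsection{The direct problem and isomonodromy}\label{sub:direct}
We use the following two classical results.

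\smallskip\noindent
\emph{The direct problem} \cite{Carmichael,Birkhoff}. Let
$A\in\mathcal A(t_m)$, and choose $H$ with
$A(0)=t_mH\kappa_0^{\sigma_3}H^{-1}$. There are unique power series
$\Psi_0=H+\OO(z)$ and $\Psi_\infty=I+\OO(z^{-1})$ for which both expressions in
\eqref{eq:Am} equal $A$. They converge, and their continuations solve the RHP at
time $t_m$ for $C=z^{-m}\Psi_0^{-1}\Psi_\infty\in\mathfrak C$. We call $C$ the
\emph{monodromy} of $(A,H)$.

The class $[C]$ depends only on $A$ up to diagonal conjugation. Moreover, $C$ is
continuous in $(A,H)$. Indeed, by \eqref{eq:nonres}, the linear maps inverted in
the recursions for the coefficients have locally uniformly bounded inverses, so
the series converge locally uniformly in $(A,H)$. The continuations of
$\Psi_0^{-1}$ and $\Psi_\infty$ by \eqref{eq:Am} are then polynomial in $A$.

\smallskip\noindent
\emph{Isomonodromy} \cite{JS}. Let $A\in\mathcal A(t_m)$ be \emph{generic},
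meaning that $(f,g)$ avoids a certain countable union of curves. Iterating
\eqref{eq:qpvi} and \eqref{eq:aux} in both directions from the coordinates of
$A$ meets no singularity, and gives the coordinates of a matrix in
$\mathcal A(t_n)$ for every $n\in\ZZ$. With suitable diagonalising matrices, all
of these have the same monodromy as $(A,H)$.

\smallskip
Generic matrices are dense in $\mathcal A(t_m)$, by Lemma \ref{lem:iota}.

\section{Solvability}\label{sec:solv}

In Section \ref{sub:rows} we study the RHP one row at a time. The two parts of
Theorem \ref{thm:solv} are then proved in Sections \ref{sub:a} and \ref{sub:b}.

\subsection{Row solutions and Casorati determinants}\label{sub:rows}
Fix $C\in\mathfrak C$. Let $R_m$ be the space of row vectors $v$, analytic on
$\CC^*$ and meromorphic at $\infty$, of the form
\begin{equation}\label{eq:row}
v=u\,z^mC,
\end{equation}
where $u$ is meromorphic on $\CC$ with poles only at zeros of $\Gamma_m$. If $u$
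is analytic inside $\gamma_m$, $v$ is analytic outside, and \eqref{eq:row} holds
on $\gamma_m$, then \eqref{eq:row} continues both across the curve. Solving the
RHP thus means finding elements of $R_m$ with values $(1,0)$ and $(0,1)$ at
$\infty$. A nonzero $v\in R_m$ with $v(\infty)=0$ will be called a \emph{null
vector}.

We need three operations. First, for $v,v'\in R_m$, equation \eqref{eq:split}
gives
\begin{equation}\label{eq:pair}
\langle v,v'\rangle_m:=\frac{|v,v'|}{\Delta_m}=c_m\Gamma_m\,|u,u'|.
\end{equation}
At every point of $\CC$ one of the two expressions is analytic. Hence
$\langle v,v'\rangle_m$ is a \emph{polynomial}, with the same leading term at
$\infty$ as $|v,v'|$. In particular, $|v,v'|=0$ as soon as it tends to zero at
$\infty$. Second, by \eqref{eq:C},
\[
Lv:=z^2v(qz)\ki^{\sigma_3}=t_mu(qz)\kappa_0^{\sigma_3}\cdot z^mC
\]
lies in $R_m$. Third, $zR_m\subset R_{m+1}$, because every zero of $\Gamma_m$ is
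a zero of $\Gamma_{m+1}$.

Let $\mathcal H$ be the Hardy space of row vectors analytic inside $\gamma_m$,
with boundary values in $L^2(\gamma_m)$. Let $\Pi$ be the Cauchy projection onto
$\mathcal H$; its kernel is the corresponding space of functions analytic
outside and zero at $\infty$. For a continuous invertible matrix function $G$ on
$\gamma_m$, the Toeplitz operator $u\mapsto\Pi(uG)$ on $\mathcal H$ is Fredholm,
and its index is minus the winding number of $|G|$, see \cite{CG}. By
\eqref{eq:split}, the operator
\[
Wu=\Pi(u\,z^mC)
\]
has index zero. For a constant row $e$, the equation $Wu=e$ says precisely that
\eqref{eq:row} defines an element $v\in R_m$ with $v(\infty)=e$.

\begin{lemma}\label{lem:alt}
We have $m\in\mathfrak M$ if and only if $R_m$ has no null vector. In that case
$W$ is invertible, the solution of the RHP is unique, and $A^{(m)}$ satisfies
\eqref{eq:A} with $t=t_m$.
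\end{lemma}

\begin{proof}
If there is no null vector, then $W$ is injective and hence invertible, so the
RHP has exactly one solution. Conversely, let $v_1,v_2$ be the rows of a
solution $\Psi_\infty$. If $v\in R_m$ vanishes at $\infty$, then so do
$|v,v_1|$ and $|v,v_2|$. Both are therefore zero, and $v=0$.

Next, $\langle v_1,v_2\rangle_m=1$, so $|\Psi_\infty|=\Delta_m$ and $\Psi_0(0)$
is invertible. By Cramer's rule, the $i$-th row of $A^{(m)}$ is
\begin{equation}\label{eq:cramer}
\bigl(\langle Lv_i,v_2\rangle_m,\ \langle v_1,Lv_i\rangle_m\bigr),
\end{equation}
which is polynomial. The leading term and the trace at $0$ are visible in
\eqref{eq:Am}, and $|A^{(m)}|=z^4\Delta_m(qz)/\Delta_m(z)=PQ$.
\end{proof}

\begin{lemma}\label{lem:cas}
Let $C$ be irreducible and $0\ne v\in R_m$. Then $|v,Lv|\ne0$. If
$v=(a,b)z^{-1}+\OO(z^{-2})$ is a null vector, then $ab\ne0$ and
$\langle v,Lv\rangle_m$ is a nonzero constant.
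\end{lemma}

\begin{proof}
If both components of $v$ are nonzero, with leading terms $az^i$ and $bz^j$ at
$\infty$, then
\begin{equation}\label{eq:lead}
|v,Lv|=ab\,(q^j\ki^{-1}-q^i\ki)\,z^{i+j+2}+\OO(z^{i+j+1}),
\end{equation}
which is nonzero since $\ki^2\notin q^\ZZ$. If both components of $u$ are
nonzero, the same conclusion follows by expanding the right side of
\eqref{eq:pair} at $0$, since $\kappa_0^2\notin q^\ZZ$. In the remaining case,
$u$ and $v$ each have a zero component, and \eqref{eq:row} forces an entry of
$C$ to vanish, which is excluded.

For a null vector, \eqref{eq:lead} holds with $i=j=-1$, whether or not $ab=0$.
So the nonzero polynomial $\langle v,Lv\rangle_m$ equals
$q^{-1}(\ki^{-1}-\ki)ab$.
\end{proof}

For irreducible $C$ and $m\in\mathfrak M$, it follows from \eqref{eq:cramer}
that $A^{(m)}_{12}=\langle v_1,Lv_1\rangle_m\ne0$, so
$A^{(m)}\in\mathcal A(t_m)$. Taking the coefficient of $z$ gives
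\begin{equation}\label{eq:w}
w=(q^{-1}-\ki^2)\lim_{z\to\infty}z\,(\Psi_\infty)_{12}.
\end{equation}

\subsection{Consecutive times}\label{sub:a}

\begin{proof}[Proof of Theorem \ref{thm:solv}{\rm(a)}]
Suppose that $m,m+1\notin\mathfrak M$, and take null vectors $v\in R_m$ and
$v'\in R_{m+1}$. Both $zv$ and $v'$ lie in $R_{m+1}$, and
$|zv,v'|=\OO(z^{-1})$. This determinant is therefore zero, so $v=hv'$ for a
scalar function $h$. By Lemma \ref{lem:cas},
\[
zh=\langle zv,Lv'\rangle_{m+1}\big/\langle v',Lv'\rangle_{m+1}
\]
is a polynomial. Now $|v,Lv|=h(z)h(qz)\,|v',Lv'|$, so the same lemma yields a
constant $c\ne0$ with
\[
h(z)h(qz)=c\,\frac{\Delta_m(z)}{\Delta_{m+1}(z)}
=c\Bigl(1-\frac{\kappa_tt_{m+1}}{z}\Bigr)
\Bigl(1-\frac{\kappa_t^{-1}t_{m+1}}{z}\Bigr).
\]
Hence $h$ has a zero $z_0\in\CC^*$, and the left side vanishes at both $z_0$ and
$z_0/q$. This gives $\kappa_t^2=q^{\pm1}$, contrary to \eqref{eq:nonres}.
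\end{proof}

\subsection{The corresponding solution of $q\Psix$}\label{sub:b}

\begin{proof}[Proof of Theorem \ref{thm:solv}{\rm(b)}]
Fix $n\in\mathfrak M$. The only candidate is the solution $(f,g)$ through
$\iota(A^{(n)})$. Approximate $(A^{(n)},\Psi_0(0))$ by generic pairs, indexed by
$j$. By Section \ref{sub:direct}, their monodromies $C_j$ tend to $C$. The RHP
for $C_j$ is solvable at all times, and the resulting matrices $A_j^{(m)}$ have
coordinates $(f_j,g_j,w_j)$ satisfying \eqref{eq:qpvi} and \eqref{eq:aux}. Since
$\iota$ and the time evolution are continuous, $(f_j,g_j)\to(f,g)$ in each
$\mathcal I(t_m)$. Fix $m$, and note that the Toeplitz operators $W_j$ of $C_j$
on $\gamma_m$ tend to $W$ in norm.

If $m\in\mathfrak M$, then $W_j^{-1}\to W^{-1}$. The solutions of the RHP thus
converge in $L^2(\gamma_m)$, hence uniformly near $\infty$, and
$A_j^{(m)}\to A^{(m)}$. So $(f,g)$ passes through $\iota(A^{(m)})$, which by
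Lemma \ref{lem:iota} does not lie over $(\infty,\ki)$. Also $w_j(t_m)$ tends to
the finite value $w(t_m)$.

Now let $m\notin\mathfrak M$. Multiply the first row of the solution for $C_j$
by a scalar $\tau_j$ to obtain $v_j=u_jz^mC_j$ with $\|u_j\|=1$. Then
$W_ju_j=(\tau_j,0)$, so $\tau_j$ is bounded. As $W$ is Fredholm, we may pass to
a subsequence along which $\tau_j$ and $u_j$ converge. The limit is a nonzero
$v\in R_m$ with $v(\infty)=(\tau,0)$.

Take a null vector $v'=(a,b)z^{-1}+\OO(z^{-2})$ in $R_m$. The determinant
$|v,v'|=\tau bz^{-1}+\OO(z^{-2})$ must vanish, and $b\ne0$ by Lemma
\ref{lem:cas}. Therefore $\tau=0$, and $v$ is itself a null vector. Apply Lemma
\ref{lem:cas} to $v$. By \eqref{eq:cramer} and \eqref{eq:w}, both
\[
\tau_j^2\,(A_j^{(m)})_{12}=\langle v_j,Lv_j\rangle_m
\qquad\text{and}\qquad\tau_jw_j(t_m)
\]
tend to nonzero constants. The first limit shows that $f_j(t_m)\to\infty$, and
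the second that $w_j(t_m)\to\infty$. This holds for the full sequence, as the
argument applies to every subsequence. By part (a), $m-1\in\mathfrak M$, so
$w_j(t_{m-1})$ is bounded. Equation \eqref{eq:aux} now forces
$g_j(t_m)\to\ki$.

Finally, we have shown that $(f,g,w)$ is the termwise limit of $(f_j,g_j,w_j)$,
which is the assertion about \eqref{eq:aux}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bij}]
If an entry of $C$ is zero, then $\pm|C|$ is a product of two entries. The one
in the second column lies in $V_2(\kappa_0^{\pm1}t_0\ki)$ and vanishes at two
points $x_i,x_j$, so $y_{ij}\sim\kappa_0^{\pm1}$ by (T2). In view of
\eqref{eq:equiv}, every $C$ is therefore irreducible. Passing to $D_1CD_2$
conjugates $A^{(m)}$ by $D_2$, so the solution depends only on $[C]$.

Any solution avoids $(\infty,\ki)$ at some time $t_m$, because that value is
followed by $\overline g=q^{-1}\ki^{-1}\ne\ki$. At any such time it equals
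$\iota(A)$, with $A$ unique up to diagonal conjugation. By Theorem
\ref{thm:solv}, a class $[C]$ yields this solution exactly when
$m\in\mathfrak M$ and $A^{(m)}$ is diagonally conjugate to $A$. This says that
$[C]$ is the class of the monodromy of $A$.
\end{proof}

\section{The Monodromy Manifold}\label{sec:manifold}

The three parts of this section prove Theorems \ref{thm:moduli},
\ref{thm:smooth} and \ref{thm:affine}, in that order.

\subsection{The image of the monodromy manifold}
Again we work with rows. For $\lambda\in\CC^*$, consider the four-dimensional
space
\[
U_\lambda=V_2(\lambda t_0/\ki)\oplus V_2(\lambda t_0\ki).
\]
For $\rho\in(\PP^1)^4$, let $K_\lambda(\rho)$ be the subspace of those
$r=(r_1,r_2)$ for which $r(x_k)$ lies on the line $\rho_k$, that is,
\begin{equation}\label{eq:cond}
\rho_k^yr_1(x_k)=\rho_k^xr_2(x_k)\qquad(1\le k\le4).
\end{equation}
The two rows of a connection matrix with coordinates $\rho$ lie in
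$K_{\kappa_0}(\rho)$ and $K_{1/\kappa_0}(\rho)$.

\begin{lemma}\label{lem:det}
$K_\lambda(\rho)\ne0$ if and only if $T(\rho;\lambda)=0$.
\end{lemma}

\begin{proof}
The function $y\,\theta_q(x/y,xy/\alpha)$ is antisymmetric and lies in
$V_2(\alpha)$ in each variable. It is thus a nonzero multiple of
$\phi_1(x)\phi_2(y)-\phi_2(x)\phi_1(y)$, for any basis $\phi_1,\phi_2$ of
$V_2(\alpha)$. Expand the determinant of the system \eqref{eq:cond} along the
two columns belonging to $r_2$. Up to a nonzero factor, the result is
\[
\sum_{i<j}\varepsilon_{ij}\,p_{ij}\,[ij][kl]\;
\theta_q\Bigl(\frac{x_ix_j}{\lambda t_0\ki},\frac{x_kx_l\ki}{\lambda t_0}\Bigr).
\]
The two arguments are $y_{ij}/\lambda$ and $1/(\lambda y_{ij})$. Since
$\theta_q(1/z)=-z^{-1}\theta_q(z)$, the sum equals
$-T(\rho;\lambda)/(\lambda\kappa_t\kappa_1\ki)$.
\end{proof}

\begin{lemma}\label{lem:divide}
Let $C\in\mathfrak C$ have coordinates $\rho$, and let $r\in U_\lambda$. Then
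$(d_1,d_2)=rC^{-1}$ satisfies
\[
d_1(qz)=\lambda\kappa_0^{-1}d_1(z),\qquad d_2(qz)=\lambda\kappa_0d_2(z).
\]
Its poles are simple, and lie on those spirals $q^\ZZ x_k$ for which
\eqref{eq:cond} fails. In particular, $K_1(\rho)=0$, while $K_{\kappa_0}(\rho)$
and $K_{1/\kappa_0}(\rho)$ are spanned by the first and second row of $C$
respectively.
\end{lemma}

\begin{proof}
The functional equations follow from \eqref{eq:C}, as does the fact that the
poles are simple and lie on the spirals $q^\ZZ x_k$. If $r(x_k)$ is in the row
space of $C(x_k)$, then it is annihilated by the adjugate of $C(x_k)$, and there
is no pole at $x_k$. The last statement now follows from (T1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moduli}]
By the two lemmas, the coordinates $\rho$ of $C\in\mathfrak C$ lie in $S^*$ and
determine each row of $C$ up to a scalar. Every rescaling of $\rho$ is realised
by a diagonal right factor. So $\mathcal P$ is injective, with image in
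$\mathcal S^*$.

Conversely, let $\rho\in S^*$. Since $T(\rho;\lambda)=T(\rho;1/\lambda)$, there
are nonzero rows $r^+\in K_{\kappa_0}(\rho)$ and $r^-\in K_{1/\kappa_0}(\rho)$.
Their determinant lies in $V_4(t_0^2)$ and vanishes at every $x_k$, so it equals
$c\,\theta_q(z/x_1,\dots,z/x_4)$ by (T1). If $c\ne0$, these rows form a
connection matrix with coordinates $\rho$.

Suppose that $c=0$. Then $r^-=hr^+$, where $h\ne0$ is meromorphic and
$h(qz)=\kappa_0^{-2}h(z)$. By (T1), $h$ has a pole at some $a\in\CC^*$. Put
\[
\phi(z)=\frac{\theta_q(\kappa_0z/a)}{\theta_q(z/a)},\qquad
r=\phi\,r^+=(\phi/h)\,r^-.
\]
At each point of $\CC^*$, either $\phi$ or $\phi/h$ is analytic. So $r$ is
analytic and satisfies \eqref{eq:cond}. As $\phi(qz)=\kappa_0^{-1}\phi(z)$, it
is a nonzero element of $K_1(\rho)$, contradicting $T(\rho;1)\ne0$. This proves
the bijection.

It remains to describe $\mathcal X$. As functions of $\lambda$, the
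$T_{ij}(\lambda)$ lie in $V_2(1/q)$, and by (T2) evaluation at $1$ and at
$\kappa_0$ gives a basis of the dual of this space. Every $T(\cdot\,;\lambda)$
is thus a linear combination of $T(\cdot\,;1)$ and $T(\cdot\,;\kappa_0)$. So $X$
is the common zero set of all these forms, and does not depend on $\kappa_0$.

For general $\lambda$, all six coefficients are nonzero, and then
$T(\cdot\,;\lambda)$ is irreducible. Indeed, a proper factor would involve the
$\rho_k$ with $k$ in a nonempty proper subset $J$, and would be homogeneous
under the scaling of $\rho$, so all six pairs $\{i,j\}$ would meet $J$ in the
same number of elements. Moreover, the forms are not all proportional. Otherwise
the zero sets $q^\ZZ y_{1j}^{\pm1}$ of $T_{1j}(\lambda)$, $j=2,3,4$, would
coincide, although $y_{12},y_{13},y_{14}$ are distinct modulo $q^\ZZ$. The two
equations of $X$ therefore have no common factor. Thus $X$, which contains
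$\rho=0$, has pure dimension two, and $\mathcal X$ is a curve.
\end{proof}

\subsection{Smoothness of the monodromy manifold}

\begin{lemma}\label{lem:diag}
Let $C\in\mathfrak C$. Suppose that some row of $C$ vanishes at $x_k$ for each
$k$, or that some column does for each $k$. Then $C$ is diagonal or
anti-diagonal.
\end{lemma}

\begin{proof}
By (T2), a row vanishes at no more than two of the $x_k$, so in the first case
each row vanishes at exactly two. If both entries of a row were nonzero, they
would have the same zeros, and their ratio would be a nonzero element of
$V_0(\ki^{2})=0$. So each row has a zero entry, and the claim follows from
$|C|\ne0$. For columns, replace $\ki$ by $\kappa_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $C\in\mathfrak C$ have coordinates $\rho$, and suppose that the differential
of $T(\cdot\,;\kappa_0)$ vanishes at $\rho$. Fix $k$. Having degree one in
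$\rho_k$, the form vanishes on the whole line obtained by varying $\rho_k$
alone. Since $S^*$ is open in $S$, Theorem \ref{thm:moduli} provides
$\widetilde C\in\mathfrak C$ whose coordinates differ from $\rho$ in the $k$-th
place and nowhere else.

By Lemma \ref{lem:divide}, the poles of $D=\widetilde CC^{-1}$ are simple and
lie on $q^\ZZ x_k$. Its diagonal entries are $q$-periodic, hence constant by
(T3). As $|D|$ is a nonzero constant, $D_{12}D_{21}$ is constant too. But by
(T1), each of $D_{12}$ and $D_{21}$ either is zero or has a pole at $x_k$. So
one of them is zero, and $C$ and $\widetilde C$ share a row up to a constant
factor. The value of this row at $x_k$ lies on two different lines, and so it
vanishes. This holds for every $k$, and Lemma \ref{lem:diag} gives
$[C]\in\mathcal M_{\rm sing}$.

The column version of that lemma, whose converse is clear, shows that
\[
[C]\in\mathcal M_{\rm sing}\iff\rho\in\{0,\infty\}^4.
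\]
Consequently each open set $S^*\cap\{\rho_k\in\CC^*\}$ is a smooth threefold. It
is the product of $\CC^*$ and the slice $\rho_k=1$. The four slices are thus
smooth surfaces, and they form an open cover of
$\mathcal M\setminus\mathcal M_{\rm sing}$.

At a point of $\{0,\infty\}^4$, at most one $p_{ij}$ is nonzero, and each pair
$i<j$ occurs for exactly one point. Hence $\mathcal M_{\rm sing}$ has one
element for each pair with $T_{ij}(\kappa_0)=0\ne T_{ij}(1)$, that is, with
$y_{ij}\sim\kappa_0^{\pm1}$. By \eqref{eq:equiv}, it is empty precisely under
\eqref{eq:nonsplit}.

Finally, let $C$ be diagonal or anti-diagonal. Replace one of its zero entries
by $\epsilon h$, where $h$ is a nonzero element of the appropriate space $V_2$.
For $\epsilon\ne0$, the resulting connection matrices all represent one class,
different from $[C]$. Letting $\epsilon\to0$ shows that this class lies in every
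neighbourhood of $[C]$. No such neighbourhood is a manifold.
\end{proof}

\subsection{The monodromy manifold as an affine surface}

\begin{proof}[Proof of Theorem \ref{thm:affine}]
In the variables $\xi_{ij}=\theta_q(\kappa_0,\kappa_0^{-1})\eta_{ij}/T_{ij}$,
equations \eqref{eq:F} become
\[
\sum T_{ij}(\kappa_0)\xi_{ij}=0,\qquad\sum T_{ij}(1)\xi_{ij}=1,\qquad
\xi_{12}\xi_{34}=\xi_{13}\xi_{24}=\xi_{14}\xi_{23}.
\]
The mapping is $\xi_{ij}=p_{ij}/T(\rho;1)$, which is clearly a regular mapping
$\mathcal S^*\to\mathcal F$.

At a point of $\mathcal F$, the linear equations force at least two $\xi_{ij}$
to be nonzero. If their index pairs are disjoint, the quadratic equations make
all six nonzero. So there are always two nonzero coordinates with a common
index. Up to relabelling, it suffices to invert the mapping over the open set
$\xi_{12}\xi_{13}\ne0$.

A class $[\rho]$ with $p_{12}p_{13}\ne0$ has a unique representative
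\[
\rho=([1:a],[1:1],[s:1],[b:1]),\qquad a,b\in\CC,\quad s\in\CC^*,
\]
and then $(p_{12},p_{13},p_{14},p_{23},p_{24},p_{34})=(1,s,b,as,ab,abs)$. The
only possible preimage of $\xi$ is therefore given by
\[
s=\xi_{13}/\xi_{12},\qquad b=\xi_{14}/\xi_{12},\qquad a=\xi_{23}/\xi_{13}.
\]
For these values the quadratic equations give $\xi_{ij}=\xi_{12}p_{ij}$ for all
$i<j$. The linear equations then say that $T(\rho;\kappa_0)=0$ and
$\xi_{12}T(\rho;1)=1$. So $[\rho]$ lies in $\mathcal S^*$ and is mapped to
$\xi$, and we have found a regular inverse.
\end{proof}

\begin{remark}
For $\rho\in S^*$ and $\lambda=\kappa_0^{\pm1}$, the system \eqref{eq:cond} has
rank three, by Lemma \ref{lem:divide}. Cramer's rule thus gives local regular
sections of $\mathfrak C\to S^*$. Hence the structure that $\mathcal M$ receives
from $\mathcal S^*$ is also its structure as a quotient of $\mathfrak C$, which
is the point of view of \cite{RS}.
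\end{remark}

\section{Conclusion}\label{sec:conc}

We have recovered the four main theorems of \cite{JR} by working with single
rows, first of the solution of the RHP and then of the connection matrix. The
proof of solvability also shows what each non-resonance condition is for. The
conditions on $\kappa_0$ and $\ki$ keep the Casorati determinant of a row
solution from vanishing, and the condition on $\kappa_t$ rules out failure at
two consecutive times. For the monodromy manifold, the only theta function
identity needed is the $2\times2$ determinant in Lemma \ref{lem:det}.

\end{document}
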